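# Stable periodic orbits in the channels of a near Yang-Mills potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the periodic orbits of the potential $V_g=\frac12[\alpha(x^2+y^2)+x^2y^2]$, which is the Yang-Mills (YM) potential when $\alpha=0$. Contopoulos and Harsoula found numerically that several families of $V_g$ share one stability diagram. They suggested that the only stable YM orbits have period 9 or a multiple of 9. We derive their diagram in closed form and prove that it is the limiting diagram of infinitely many families, whose stability intervals accumulate at $\alpha=0$ from both sides. We then prove that, for all small $\alpha>0$ outside a set of density zero, there are at least $\frac1{200}\ln(1/\alpha)$ stable periodic orbits, none having a period that is a multiple of another. Thus the number of independent stable orbits diverges as the YM potential is approached through typical positive $\alpha$. The case $\alpha=0$ itself remains open.

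## 1. Introduction

The YM potential

$$V=\tfrac12x^2y^2\tag{1}$$

was long a candidate for a completely chaotic system (see [1]), until Dahlqvist and Russberg [2] found a stable periodic orbit in it. A later numerical search reported further stable orbits of the quartic oscillator [3].

Contopoulos and Harsoula [4] followed the orbit of [2] in the Hamiltonian

$$H=\tfrac12(\dot x^2+\dot y^2)+\tfrac12[\alpha(x^2+y^2)+x^2y^2]=\tfrac12 .\tag{2}$$

As in their paper, the *period* of an orbit is its number of crossings of the $x$-axis with $\dot y>0$. The Hénon index $HI$ is half the trace of its monodromy matrix. They found that the stable period-9 orbit branches from a basic family, which ends at a tangent bifurcation. The same pattern appeared for periods 3, 5, 7 and 11, and a simpler one for four asymmetric families. None of these other families is stable at $\alpha=0$, which led to the suggestion quoted in the abstract.

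In the present paper we prove two results. Theorem 1 gives the pattern of [4] explicitly and establishes it for infinitely many families. Theorem 2 shows that the number of stable orbits grows at least logarithmically for typical $\alpha\to0^+$. An island normally contains stable satellites, whose periods are multiples of the central one, so we count only orbits whose periods do not divide one another. We know of no earlier proof that this number is unbounded for (2).

Several ingredients come from earlier work. The adiabatic description of the channels of (1) was used in [5]. The linear passage through $x=0$ is a classical connection problem, familiar from [6]. Stable orbits were obtained from asymptotic return maps of slow-fast systems by Neishtadt, Simó, Treschev and Vasiliev [7] and by Kristiansen [8]. Their systems have separatrix crossings, which are absent here. De Simoi [9] reduced the existence of period-2 islands in a Fermi model to an arithmetic condition, and section 4 follows the same general idea. Our limiting recurrence is the product of two Hénon maps studied by Delshams et al. [10].

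In section 2 we derive the return map of the channels. In section 3 we find the stability diagram and compare it with [4]. In section 4 we count the stable orbits for small positive $\alpha$. Section 5 contains our conclusions.

## 2. Orbits in the channels of the potential

We use the surface of section $x=0$, with coordinates $z=(y,\dot y)$. An orbit that starts at a small $z$ makes an *excursion* along the $x$-axis and returns at a point $P(z)$. The map $P$ is the same for both directions, so the Poincaré map is $P^2$. It is odd and area-preserving, and $RPR=P^{-1}$, where $R(y,\dot y)=(y,-\dot y)$.

During an excursion $y$ oscillates with frequency close to $|x|$ and nearly constant action $I$. In this approximation it gains the phase

$$\Phi(I,\alpha)=2\int_0^{x_t}\frac{x\,dx}{\sqrt{1-2Ix-\alpha x^2}},\tag{3}$$

where $x_t$ is the first positive zero of the radicand. For $\alpha>0$ this equals $\frac2\alpha(1-j\operatorname{arccot}j)$, with $j=I/\sqrt\alpha$. Hence

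$$\Phi=\frac{2}{3I^2}\Big[1-\frac{3\alpha}{5I^2}+O\Big(\frac{\alpha^2}{I^4}\Big)\Big]\quad(|\alpha|\ll I^2),\tag{4}$$

$$\Phi=\frac2\alpha-\frac{\pi I}{\alpha^{3/2}}+O\Big(\frac{I^2}{\alpha^2}\Big)\quad(I^2\ll\alpha).\tag{5}$$

By analyticity, (4) also holds for negative and complex $\alpha$.

Let $L$ be a large number, comparable to the length of the excursion. We put

$$X=L^{1/5},\qquad \varepsilon=L^{-2/5},\qquad \lambda=3+2\sqrt2,\qquad \beta=1-\lambda^{-2}.$$

Points of the plane are written $\zeta=\zeta_1+i\zeta_2=\sqrt{2I}\,e^{i\theta}$. Holomorphic extensions treat $\zeta_1,\zeta_2$ as independent variables.

**Proposition 1.** *Fix a compact set $K\subset\{(j,a):j\ge0,\ j^2+a>0\}$ and constants $C,B,r$. For large $L$ there are a real analytic odd change of coordinates $\zeta=W(z)$, depending on $\alpha$, and a real analytic function $\Psi(I,\alpha)$ with the following properties.*

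*(a) $\Psi=\Phi-\pi/2+O(\varepsilon)$, holomorphically for $(LI,L^2\alpha)$ in a fixed complex neighbourhood of $K$.*

*(b) The involution $S=WRW^{-1}$ is holomorphic for $|\zeta|^2\le C/L$, $|\alpha|\le C/L^2$, and there*

$$S(\zeta)=\lambda^{1/2}\zeta_2+i\lambda^{-1/2}\zeta_1+O(\varepsilon|\zeta|).$$

*(c) For $(LI,L^2\alpha)\in K$, the involution $U=WRPW^{-1}$ differs from*

$$U_0:(I,\theta)\mapsto(I,-\theta-\Psi(I,\alpha))$$

*by $O(L^{-B})$, together with its derivatives up to order $r$ in $(\zeta,\alpha)$.*

Thus $WPW^{-1}=SU$. The map $U$ interchanges the two ends of an excursion, and $S$ interchanges the two sides of a crossing of $x=0$.

*Proof. Step 1: normal form.* For $x>0$ make the canonical change $y=x^{-1/2}Y$, $\dot y=x^{1/2}Z$, $\dot x=\Pi+YZ/(2x)$. With $I=(Y^2+Z^2)/2$,

$$H=H_0+\frac{\Pi YZ}{2x}+\frac{Y^2Z^2}{8x^2}+\frac{\alpha Y^2}{2x},\qquad H_0=\tfrac12(\Pi^2+\alpha x^2)+xI.\tag{6}$$

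Give $x,\Pi,Y,Z,\alpha$ the weights $-1,0,\frac12,\frac12,2$. Then $H_0$ has weight 0 and the other terms have weights 2, 4, 4. Let $\mathcal P_w$ be the space of polynomials of weight $w$ in $x^{\pm1},\Pi,\alpha,Y,Z$ that are even in $(Y,Z)$ and vanish at $Y=Z=0$.

We work in the complex domain

$$X/2\le|x|\le CL,\quad|\Pi|\le C,\quad\varrho^2:=|Y|^2+|Z|^2\le C/L,\quad|\alpha|\le C/L^2,$$

enlarging $C$ as needed. There $\varrho^2x$ and $\alpha x^2$ are bounded, so every element of $\mathcal P_w$ is $O(\varrho^2|x|^{1-w})$.

The $(Y,Z)$ part of the Poisson bracket lowers the total weight by 1, and the $(x,\Pi)$ part raises it by 1. Given $f\in\mathcal P_w$ with $w\ge2$, let $\bar f$ be its mean over rotations of $(Y,Z)$. The equation $x\{I,\chi\}=\bar f-f$ has a unique solution $\chi\in\mathcal P_{w+1}$ of zero mean. The time-one flow of $\chi$ replaces $f$ by $\bar f$, and otherwise changes only terms of higher weight.

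We do this for $w=2,4,\dots,2\nu-2$ and estimate each Lie series by Taylor's formula. The result is

$$H=H_0+G(x,\Pi^2,I,\alpha)+O(\varrho^2|x|^{1-2\nu}).\tag{7}$$

Here $G$ is a polynomial divisible by $I$. Its weights are at least 4, because the term of weight 2 in (6) has zero mean.

The transformation moves $(Y,Z)$ by $O(\varrho|x|^{-2})$ and $(x,\Pi)$ by $O(\varrho^2|x|^{-2})$. It commutes with the time reversal $(\Pi,Z)\mapsto(-\Pi,-Z)$, since each $\chi$ is odd under this reversal.

*Step 2: the centre.* For $0\le x\le X$ we use $x$ as independent variable:

$$\frac{dy}{dx}=\frac{\dot y}{\dot x},\qquad\frac{d\dot y}{dx}=-\frac{(x^2+\alpha)y}{\dot x},\qquad\dot x^2=1-\alpha x^2-\dot y^2-(x^2+\alpha)y^2.\tag{8}$$

The model equation $y''+x^2y=0$ has the even and odd solutions $x^{1/2}J_{\mp1/4}(x^2/2)$. They are positive multiples of

$$x^{-1/2}\big[\cos(x^2/2-\pi/4\pm\pi/8)+O(x^{-2})\big],$$

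with corresponding formulas for the derivatives [11]. Hence the fundamental matrix of the model and its inverse are bounded in the norm $\|\cdot\|^2=(1+x)|y|^2+|\dot y|^2/(1+x)$.

For $|z|^2\le C/L$ we have $\dot x=1+O((1+x)/L)$. So (8) differs from the model by $O((1+x)^2/L)\|\cdot\|$. Gronwall's inequality gives a relative error $O(X^3/L)=O(\varepsilon)$ at $x=X$, also for complex $z$ and $\alpha$.

We now pass to the variables of (7) and follow the flow until the new $x$ equals $X$. This adds a relative error $O(X^{-2})=O(\varepsilon)$. At that point define $W(z)=(Y-iZ)e^{-i(X^2/2-\pi/4)}$. Then

$$W(z)=\kappa_1y\,e^{i\pi/8}+\kappa_2\dot y\,e^{-i\pi/8}+O(\varepsilon|z|),\qquad\kappa_1,\kappa_2>0.\tag{9}$$

The linear part of $S$ therefore fixes $e^{i\pi/8}$ and reverses $e^{-i\pi/8}$. It sends $1$ to $i\tan(\pi/8)=i\lambda^{-1/2}$, and $i$ to $\lambda^{1/2}$. This proves (b).

*Step 3: the channel.* First drop the remainder in (7), so that $I$ is constant. Solving $H_0+G=\frac12$ gives $\Pi^2=F$, where

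$$F=F_0+O(L^{-1}|x|^{-3}),\qquad F_0=1-2Ix-\alpha x^2 .$$

Between leaving $x=X$ and returning to it, the angle of $Y-iZ$ advances by $\Theta=-\partial_I\oint\sqrt F\,dx$. The contour starts at $X$, circles the simple turning point at a distance of order $L$, and returns to $X$. On it $F_0$ is bounded away from zero, also for parameters in a complex neighbourhood of $K$.

Replacing $F$ by $F_0$ changes the integral by $O(L^{-1}X^{-2})$. By Cauchy's estimate it changes $\Theta$ by $O(X^{-2})$. Hence

$$\Theta=\Phi-2\int_0^X\frac{x\,dx}{\sqrt{F_0}}+O(\varepsilon)=\Phi-X^2+O(\varepsilon).$$

The return from $X$ to $0$ is the time reverse of Step 2, and time reversal changes the sign of the angle. We obtain $U_0$ with $\Psi=\Theta+X^2-\pi/2$, which proves (a).

It remains to restore the remainder. Displace real initial data and $\alpha$ by complex amounts of size at most $L^{-10}$, and follow both flows for a real time $O(L)$. In the variables $x/L,\Pi,LI$ and the time $t/L$, the truncated equations have a bounded Lipschitz constant, because $\partial_x^2G=O(L^{-1}X^{-5})=O(L^{-2})$. The frequency $\partial_I(H_0+G)$ then has imaginary part $O(L^{-7})$, so $Y\pm iZ$ keep their size.

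The remainder adds $O(L^{c}X^{-2\nu})$ to the equations, with an exponent $c$ independent of $\nu$. By Gronwall's inequality the slow variables of the two flows, and then $Y\pm iZ$, differ by an amount of the same form. In particular the true solution stays in the domain. The section $x=X$ is crossed transversally, so the same bound holds for the section maps. Cauchy's estimates give the derivatives, and (c) follows for large $\nu$. ∎

## 3. Stability of the periodic orbits

By (b), a crossing multiplies the action by at most about $\lambda$. The maximum occurs near $\theta=\pi/2$. We consider orbits that gain this factor at one crossing and lose it at the next. They alternate between an excursion of small action and one of large action. We call two successive excursions a *cycle*, and for the moment identify $\zeta$ with $-\zeta$.

### Reduction to a recurrence

Put $u=\ln I$ and write $S(u,\pi/2+a)=(f,b)$ in the coordinates $(u,\theta)$. On a fixed complex neighbourhood of $a=0$,

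$$f=u+\ln\lambda+\ln(1-\beta\sin^2a)+O(\varepsilon),\qquad b=-\arctan(\lambda^{-1}\tan a)+O(\varepsilon).\tag{10}$$

So $\partial_af$ vanishes at a unique $a_c(u)=O(\varepsilon)$. Let $f_c(u)$ and $b_c(u)$ be the values of $f$ and $b$ there. Given integers $m,n$, define $u_1,u_2$ by

$$\Psi(e^{u_1},\alpha)+2a_c(u_1)=\pi n,\qquad\Psi(e^{u_2},\alpha)+2b_c(u_1)=\pi m.\tag{11}$$

Let $k_j=-\partial_u\Psi$ at $u_j$. In both applications below the following hold:

- $e^{u_j}\ge L^{-3}$, and Proposition 1 applies near $u_1$ and $u_2$;
- $k_1$ and $k_2$ are comparable to a large number $k$;
- $\partial_u^2\Psi=O(k)$ in fixed complex neighbourhoods of $u_1$ and $u_2$.

We set $p_0=1/k_1$, $q_0=1/(\lambda k_2)$, $\delta=u_2-f_c(u_1)$, and

$$p=\frac{p_0}{p_0+q_0},\qquad q=1-p,\qquad d=|p-q|,\qquad\mu=\frac34-\frac{\beta\delta}{(p_0+q_0)^2}.\tag{12}$$

Number the successive crossings by $i$. Let $i'$ be the neighbour of $i$ across the excursion of small action, and $i''$ its other neighbour. At each crossing take $(u,a)$ on the side of small action, put $\tilde a=a-a_c(u_1)$, and define $\xi$ by $\beta\tilde a=(p_0+q_0)(\xi+\frac12)$.

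**Lemma 2.** *For bounded $\mu$, and $\xi_i$ in any fixed bounded interval, these orbits correspond one to one to the solutions of*

$$p\,\xi_{i'}+q\,\xi_{i''}=\xi_i^2-\mu+e(\xi_i,\xi_{i'},\alpha).\tag{13}$$

*The function $e$ is the same at every crossing. It is $O(\varepsilon+k^{-1})$, together with its derivatives in $(\xi_i,\xi_{i'})$ up to order $r$. Two steps of (13) are conjugate to $(-1)^{m+n+1}P^2$. Each cycle contains $m+n+1$ zeros of $y$.*

*Proof.* First replace $U$ by $U_0$, and consider complex $\tilde a=O(k^{-1})$ and $u-u_1=O(k^{-2})$. Note that $\delta=O(k^{-2})$. Up to errors $O(\varepsilon+k^{-1})$ relative to these scales, (10) gives

$$f-u_2=(u-u_1)-\beta\tilde a^2-\delta,\qquad b-b_c(u_1)=-\tilde a/\lambda.$$

The two excursions impose $a+a'+\Psi(e^u)=\pi n$ and $b+b''+\Psi(e^f)=\pi m$. Subtracting (11) we find, to the same accuracy,

$$u-u_1=p_0(\tilde a+\tilde a'),\qquad f-u_2=-q_0(\tilde a+\tilde a'').$$

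Therefore

$$p_0(\tilde a+\tilde a')+q_0(\tilde a+\tilde a'')-\beta\tilde a^2=\delta ,$$

which is (13) after rescaling. Cauchy's estimates control the derivatives of the error. The rescaling multiplies $U-U_0$ only by a fixed power of $L$, so this term is negligible for large $B$.

These formulas also show that $(\xi,\xi')$ are coordinates on the section. In them the involution $U$ interchanges $\xi$ and $\xi'$. The involution $SUS$ has first component $\xi''$, which is given by (13) and is monotone in $\xi'$. Hence a solution of (13) determines an orbit, and conversely. The two excursions contribute the signs $(-1)^{n+1}$ and $(-1)^m$.

To count the zeros, let $\psi$ be the phase $x^2/2-\pi/4$, continued beyond $x=X$ by the advance of the monotone angle of $Y-iZ$. The solutions of the model equation with $\theta=0$ and $\theta=\pi/2$ are a sum and a difference of its even and odd solutions. Their zeros interlace with those of $J_{\mp1/4}$ [11]. So, for large $l$, the $l$-th zero lies near $\psi=(l-\frac12)\pi$ and $\psi=(l-1)\pi$ respectively. Step 2 transfers this count to the true orbit. The phases measured from the two ends of an excursion add up to $\Psi$. This gives $m$ zeros in the excursion of large action and $n+1$ in the other. ∎

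Let $h$ be half the trace of two linearized steps along a solution of period 1 or 2. There are two cases:

- If $m+n$ is odd, the orbit has period $(m+n+1)/2$ and $HI=h$.
- If $m+n$ is even, it closes after two cycles, has period $m+n+1$, and $HI=2h^2-1$.

A solution of period 4 always gives an orbit of period $m+n+1$.

### The limiting recurrence

We now find all solutions of (13) with $e=0$ and period dividing 4. Number the crossings so that the larger of $p,q$ couples 0 with 1 and 2 with 3. Write

$$(\xi_0,\dots,\xi_3)=s(1,1,1,1)+\eta_1(1,1,-1,-1)+\eta_2(1,-1,1,-1)+\eta_3(1,-1,-1,1).$$

Put $(\sigma_1,\sigma_2,\sigma_3)=(d,-1,-d)$ and $\tau_j=\sigma_j-2s$. The equations become

$$\mu=s^2-s+\eta_1^2+\eta_2^2+\eta_3^2,\qquad\tau_j\eta_j=2\eta_k\eta_l\quad(\{j,k,l\}=\{1,2,3\}).\tag{14}$$

Their Jacobian matrix is

$$D=\begin{pmatrix}2s-1&2\eta_1&2\eta_2&2\eta_3\\2\eta_1&-\tau_1&2\eta_3&2\eta_2\\2\eta_2&2\eta_3&-\tau_2&2\eta_1\\2\eta_3&2\eta_2&2\eta_1&-\tau_3\end{pmatrix}.$$

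Multiplying the transfer matrices gives the half traces over two steps (for period 1 or 2) and over four steps:

$$h=\frac{8\xi_0\xi_1-1-d^2}{1-d^2},\qquad h_4=1+\frac{8\det D}{(1-d^2)^2}.\tag{15}$$

If one $\eta_j$ vanishes, then by (14) so does a second. There are thus three cases.

(i) *All $\eta_j=0$.* Then $\mu=s^2-s$ and $\det D=(4s^2-1)(4s^2-d^2)$.

(ii) *Only $\eta_j\ne0$.* Then $2s=\sigma_j$ and $v:=4\eta_j^2=4\mu-\sigma_j^2+2\sigma_j$. Also $\det D=v(v-\tau_k\tau_l)$. For $j=2$ the solution has period 2 and $h=1-2v/(1-d^2)$.

(iii) *No $\eta_j$ vanishes.* Then $4\eta_j^2=\tau_k\tau_l$, so the $\tau_j$ have equal signs. Hence $s>d/2$ or $s<-1/2$, and $\mu=4s^2-d^2/4$. Each such $s$ gives four solutions. The lower $3\times3$ block of $D$ has determinant $4\tau_1\tau_2\tau_3$, and its Schur complement is $2s-1-\sum\tau_j=8s$. So $\det D=-32s(1+2s)(4s^2-d^2)$.

The determinant vanishes only at the fold $s=\frac12$ of (i) and at the points where a new branch starts. At each branch point the determinant has a simple zero along the old branch. The new branch is quadratic there and breaks a reflection symmetry of (14). These points are therefore nondegenerate pitchforks.

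The full recurrence (13) has the same reflections, $i\leftrightarrow i'$ and $i\leftrightarrow i''$. Nondegenerate folds, and nondegenerate pitchforks under symmetric perturbations, persist when the perturbation is small in $C^r$, with $r=5$ say [12]. The rest of each branch persists by the implicit function theorem.

By (15), a solution of period 1 or 2 has $|h|<1$ exactly when $\mu$ lies in

$$\mathcal W_d=\Big(-\frac14,\frac{d^2}4-\frac d2\Big)\cup\Big(\frac{d^2}4+\frac d2,\frac34\Big)\cup\Big(\frac34,1-\frac{d^2}4\Big),\qquad|\mathcal W_d|=\frac{(1-d)(5+d)}4.\tag{16}$$

### The stability diagram

**Theorem 1.** *Let $m,n\to\infty$ with $n/m\to\lambda^2=17+12\sqrt2$. Put*

$$w_n=\frac{5\lambda^4}{9\pi^3(\lambda-1)^2n^3}\approx\frac{0.887}{n^3}.$$

*There are numbers*

$$\alpha_{m,n}=\frac{10}{9\pi\beta n}\Big[(1+o(1))\ln\frac{\lambda^2m}{n}+O(n^{-1/5})\Big]\tag{17}$$

*with the following property. For $\alpha=\alpha_{m,n}-w_n\mu$, with $\mu$ in any fixed bounded interval, (2) has families of periodic orbits with $m+n+1$ zeros of $y$ per cycle whose stability curves converge to those in the table. They have the same tangent and pitchfork bifurcations as the limiting curves.*

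| Family (colour in [4]) | Range | Index |
|---|---|---|
| basic, $s<\frac12$ (black), and its partner, $s>\frac12$ (magenta) | $\mu=s^2-s$ | $h=16s^2-3$ |
| red | $\mu>\frac34$ | $h=13-16\mu$ |
| orange | $v=4\mu-\frac12+\sqrt2>0$ | $HI=1+32v(v-1-\sqrt2)$ |
| blue | $v=4\mu-\frac12-\sqrt2>0$ | $HI=1+32v(v-1+\sqrt2)$ |
| branches of orange ($s>1/\sqrt8$) and of red ($s<-\frac12$) | $\mu=4s^2-\frac18$ | $HI=1-512s(1+2s)(8s^2-1)$ |

*In the first two rows, $HI=h$ if $m+n$ is odd and $HI=2h^2-1$ if $m+n$ is even.*

*Proof.* Take $L=m^{1/2}$ and $K=[\frac1{20},1]\times[-c,c]$, with $c$ small. Inverting (4) gives

$$\ln I=-\tfrac12\ln(3\Phi/2)-\tfrac9{20}\alpha\Phi+O(\alpha^2\Phi^2).$$

By (11) and Proposition 1(a), we have on a complex disc $|\alpha|\le c'/m$

$$\delta(\alpha)=\frac12\ln\frac{n}{\lambda^2m}+\frac{9\pi}{20}(n-m)\alpha+O(m^2\alpha^2)+O(m^{-1/5}).$$

For $\alpha=o(1/m)$, Cauchy's estimate gives $\delta'=\frac{9\pi}{20}\beta n(1+o(1))$. So $\delta$ has a simple real zero $\alpha_0=o(1/m)$, of the form (17).

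Near $\alpha_0$ we have $k_1\sim2\pi n$ and $k_2\sim2\pi m$. Hence $p_0+q_0\sim(1+\lambda)/(2\pi n)$, and $d\to(\lambda-1)/(\lambda+1)=1/\sqrt2$. Since $\beta/(1+\lambda)=(\lambda-1)/\lambda^2$, the parameter in (12) equals

$$\tfrac34-(1+o(1))(\alpha-\alpha_0)/w_n .$$

We take $\alpha_{m,n}=\alpha_0+\frac34w_n$.

The estimates of Lemma 2 for $U_0$ hold for complex $\alpha-\alpha_0=O(w_n)$, so they can be differentiated in $\mu$. Proposition 1(c) controls the derivatives of $U-U_0$. Thus (13) converges in $C^r$ to the limiting recurrence with $d=1/\sqrt2$. The table is (i)–(iii) for this value of $d$. ∎

Choosing $n=\lfloor\lambda^2m(1\pm m^{-1/10})\rfloor$ in (17) shows that stability intervals of orbits of arbitrarily large period accumulate at $\alpha=0$ from both sides.

### Comparison with the published diagrams

The families of [4] have the shapes and periods of the case $m=0$. The values $n=2,4,6,8,10$ give their periods 3, 5, 7, 9, 11. The values $n=3,5,7,9$ give their asymmetric periods 2, 3, 4, 5. Their two patterns then correspond to the single diagram above, read through $2h^2-1$ and through $h$.

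Theorem 1 does not cover $m=0$, so the following is a comparison and not a proof. For period 9, [4] places the tangent bifurcation at $\alpha\approx16.8\times10^{-4}$ and the birth of the red family between $0.9\times10^{-4}$ and $1.0\times10^{-4}$. In the table these points are one unit of $\mu$ apart. The measured distance is about $15.9\times10^{-4}$, while $w_8\approx17.3\times10^{-4}$.

The two measured points put $\alpha=0$ at $\mu\approx0.81$. There the table gives $-1\le HI<-0.98$ for the red family, and [4] reports a value slightly above $-1$. The limiting recurrence has exactly twelve solutions at this $\mu$: one black, one magenta, two red, two blue and six orange. These are the numbers of period-9 orbits found in [4].

## 4. Other families of stable orbits for small positive $\alpha$

We now consider smaller actions, for which (5) applies. Here many families are stable at the same $\alpha$.

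**Theorem 2.** *There is a set $\mathcal A\subset(0,1)$, with $|\mathcal A\cap(0,A)|/A\to1$ as $A\to0$, such that for every $\alpha\in\mathcal A$ the Hamiltonian (2) has at least*

$$\frac1{200}\ln\frac1\alpha$$

*elliptic periodic orbits that are orbitally Lyapunov stable on the energy surface. Each crosses the $y$-axis at most four times before closing. None of their periods is equal to, or a multiple of, another.*

*Proof.* Let $d_*=2\sqrt2/3$. By (16),

$$\frac{9|\mathcal W_{d_*}|}{\sqrt2\,\pi^2}=\frac{37-24\sqrt2}{4\sqrt2\,\pi^2}>0.054 .$$

We can therefore fix $\gamma\in(0,\frac1{10})$ and a finite union $\mathcal W'\subset\mathcal W_{d_*}$ of nondegenerate closed intervals such that $\rho=9|\mathcal W'|/(\sqrt2\pi^2)$ satisfies $\gamma\rho>1/200$.

*Step 1: an arithmetic condition for stability.* Let $\alpha\in[A/2,A]$. Take $L=A^{-1/2}$ and $K=[0,1]\times[\frac14,2]$, so that $\varepsilon=A^{1/5}$. Put

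$$\varphi=\frac2{\pi\alpha}-\frac12,\qquad N=\varphi-n,\qquad M=\varphi-m,$$

$$Q=M^2-6MN+N^2=(M-\lambda N)(M-N/\lambda).$$

Suppose that $Q$ is bounded, $M>N$, and $N_0\le N\le A^{-\gamma}$, where $N_0$ is a large constant. Then $M=\lambda N+O(1/N)$.

For $I=O(A^{-\gamma}\alpha^{3/2})$, equation (5) and Proposition 1(a) give $\Psi=\pi\varphi-\pi I\alpha^{-3/2}+O(\varepsilon)$. So (11) yields

$$e^{u_1}=\alpha^{3/2}(N+O(\varepsilon)),\qquad e^{u_2}=\alpha^{3/2}(M+O(\varepsilon)),$$

with $k_1=\pi N+O(\varepsilon)$ and $k_2=\pi M+O(\varepsilon)$. Since $\lambda+\lambda^{-1}=6$ and $\lambda-\lambda^{-1}=4\sqrt2=\beta\lambda$, we obtain

$$\delta=\frac{Q}{4\sqrt2\,\lambda N^2}+O(N^{-4}+\varepsilon),\qquad p_0+q_0=\frac{6}{\pi\lambda N}\big(1+O(N^{-2}+\varepsilon)\big).$$

Consequently $d=d_*+O(N^{-2}+\varepsilon)$ and

$$\mu=\mu_0+O(N^{-2}+\varepsilon N^2),\qquad\mu_0=\frac34-\frac{\pi^2}{36}\,(M^2-6MN+N^2).\tag{18}$$

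Here $\varepsilon N^2\le A^{1/5-2\gamma}\to0$. The solutions that define $\mathcal W'$ are uniformly nondegenerate, with $|h|$ bounded away from 1. By Lemma 2, for large $N_0$ and small $A$, every such pair $(N,M)$ with $\mu_0\in\mathcal W'$ gives an elliptic orbit. It closes after at most two cycles.

*Step 2: counting the pairs.* The pairs $(N,M)$ run over the shifted lattice $(\varphi,\varphi)+\mathbb Z^2$. The map $T(N,M)=(6N-M,N)$ preserves $\mathbb Z^2$. It multiplies $M-\lambda N$ by $\lambda$ and divides $M-N/\lambda$ by $\lambda$. So it preserves $Q$ and induces an ergodic hyperbolic automorphism of the torus.

Consider the regions

$$E_j=\{(N,M):\ \mu_0\in\mathcal W',\ \lambda^j\le M-N/\lambda<\lambda^{j+1}\}.$$

They satisfy $T^jE_j=E_0$. In $E_j$ we have $M-\lambda N=O(\lambda^{-j})$, and $N$ is of order $\lambda^j$ for large $j$. The two factors of $Q$ are coordinates with Jacobian $4\sqrt2$, so the area of $E_0$ is

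$$\frac1{4\sqrt2}\cdot\frac{36}{\pi^2}|\mathcal W'|\ln\lambda=\rho\ln\lambda .$$

For a point $\omega$ of the torus let $g(\omega)$ be the number of points of $\omega+\mathbb Z^2$ in $E_0$. The function $g$ is Riemann integrable, with mean $\rho\ln\lambda$. The number of our lattice points in $E_j$ is $g(T^j(\varphi,\varphi))$.

By Birkhoff's theorem, almost every point of the torus has an equidistributed forward orbit. The set of such points is invariant under translation along the contracting direction $(1,\lambda)$, which is transverse to the diagonal. By Fubini's theorem it contains $(\varphi,\varphi)$ for almost every $\varphi$. For these $\varphi$, the number of admissible pairs with $N_0\le N\le\Lambda$ is

$$(\rho+o(1))\ln\Lambda\qquad(\Lambda\to\infty).$$

The same asymptotic formula then holds in measure on the circle of values of $\varphi$ modulo 1.

When $\alpha$ is uniformly distributed in $[A/2,A]$, the density of $\varphi$ modulo 1 is bounded independently of small $A$. Take $\Lambda=A^{-\gamma}$ and recall that $\gamma\rho>1/200$. The proportion of $\alpha\in[A/2,A]$ with fewer than $\frac1{200}\ln(1/\alpha)$ admissible pairs therefore tends to zero. Summing over dyadic intervals gives a set of density one.

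*Step 3: nonlinear stability.* For fixed $(m,n)$ we have $dQ/d\varphi=-4(M+N)$. So $\mu_0$ sweeps a whole component of $\mathcal W'$ while $\varphi$ changes by $O(1/N)$, and Step 1 remains valid throughout. On this interval the orbit and its index $h$ are analytic in $\alpha$. The index is not constant, since it is uniformly close to a nonconstant function from (15).

Hence the rotation number is Diophantine for almost every $\alpha$ in the interval. An elliptic fixed point of an analytic area-preserving map with Diophantine rotation number is Lyapunov stable, with no twist condition required [13, 14]. We apply this to $\pm P^2$. There are countably many intervals, so only a null set of $\alpha$ is removed.

*Step 4: the periods.* For large $N$, each $N$ admits at most one $M$, and $N+M=(1+\lambda)N+O(1/N)$. So the integers $m+n+1=2\varphi+1-N-M$ are distinct for distinct pairs. All of them equal $\frac4{\pi\alpha}(1+o(1))$.

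The period is $m+n+1$ when this number is odd, and half of it otherwise. One period could therefore be a multiple of another only by being twice as large. But the larger one would then be odd, which is impossible. ∎

By scaling, the potential $\frac12(x^2+y^2+x^2y^2)$ at energy $E$ is equivalent to (2) with $\alpha=(2E)^{-1/2}$. It therefore has at least $\frac1{400}\ln E$ such stable orbits for all $E$ in a set of density one at infinity.

## 5. Conclusions

We reduced the motion in the channels of the near YM potential to a twist followed by an almost linear scattering. Near the direction of largest amplification the return map becomes a quadratic recurrence. Its solutions give in closed form the stability diagram found numerically in [4]. This diagram is the limit for infinitely many families, with stability intervals of length proportional to $n^{-3}$ on both sides of $\alpha=0$.

For typical small $\alpha>0$ the number of stable orbits with unrelated periods grows at least like $\ln(1/\alpha)$. A picture with one stable family and its satellites therefore fails for almost all, in the sense of density, of the small positive perturbations (2) of the YM potential.

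We have not decided the conjecture of [4] at $\alpha=0$. A family $(m,n)$ of Theorem 1 is stable there if $\alpha_{m,n}/w_n$ lies well inside $\mathcal W_{1/\sqrt2}$. Checking this requires $\alpha_{m,n}$ to an accuracy $n^{-3}$, far beyond (17).

The following estimate is only heuristic. For fixed $m$, consecutive values of $\alpha_{m,n}$ are about $0.36\,n^{-2}$ apart, and the stable length of each family is about $0.37\,n^{-3}$. The chance that one of these intervals contains $\alpha=0$ is then about $1/n\approx0.03/m$. The sum over $m$ diverges, but very slowly. This suggests that the YM potential has infinitely many independent stable orbits, too sparse to be seen in a numerical survey.
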